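# Markovian agents interacting through a potential: a characterisation of uniform-in-time approximation, and sharp rates of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja, Del Moral and Rubenthaler proved that their discrete-time chemotaxis model converges to its mean-field limit uniformly in time, without a rate, when two parameters $\lambda,\varepsilon$ are small. We obtain the optimal rate $N^{-1/2}$, with Gaussian tails, whenever an iterate of the mean-field map is a contraction. For elliptic kernels we prove that this condition is also necessary. For Gaussian fields it holds as soon as the product $\lambda\varepsilon$ is small, and this scale is optimal. In the elliptic case we also bound the $\chi^2$-divergence of $k$ agents from the limiting product law by $C(k^2/N^2+k/N^{1+\gamma})$, uniformly in time. Here $\gamma\in[0,1]$ measures the non-flatness of the limiting field, and the bound is attained for every $\gamma$.

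## 1. The model and previous results

Let $S$ be a standard Borel space with a $\sigma$-finite measure $\ell$, and let $E\subset S$ be measurable. A *field* is an everywhere defined probability density on $(S,\ell)$. Let $Q,Q_0$ be Markov kernels on $E$. Let $P,P'$ be Markov kernels on $S$ with $\ell$-densities $P(x,y),P'(x,y)$. We write $\zeta P$ for the function $y\mapsto\int\zeta(dx)P(x,y)$.

Fix $\lambda>0$ and $\varepsilon\in(0,1]$. Put $\psi(u)=e^{-u_+}$ and $u_\eta(x,y)=\lambda(\eta(x)-\eta(y))$. In the field $\eta$, an agent moves with the kernel

$$K^\eta f(x)=Q_0f(x)+\int Q(x,dy)\,\psi(u_\eta(x,y))\,\big(f(y)-Q_0f(x)\big).\tag{1}$$

The $N$-agent system has positions $X_n^i$, empirical measure $m_n^N$, field $\eta^N_n$ and natural filtration $\mathcal F_n$. Given $\mathcal F_n$, the agents move independently with kernel $K^{\eta_n^N}$, and

$$\eta^N_{n+1}=(1-\varepsilon)\eta_n^NP+\varepsilon m_n^NP'.$$

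The mean-field system is $\mu_n=(m_n,\eta_n)=\Phi^n\mu_0$, where

$$\Phi(m,\eta)=\big(mK^\eta,\ (1-\varepsilon)\eta P+\varepsilon mP'\big).$$

Write $\|\cdot\|_\ell$ for the $L^1(\ell)$ norm. The error studied in [1] is

$$\mathcal E_n=\sup_{|f|\le1}\mathbb E\,e_n(f),\qquad e_n(f)=|m_n^N(f)-m_n(f)|+\|\eta_n^N-\eta_n\|_\ell .$$

The main theorem of Budhiraja, Del Moral and Rubenthaler [1, Theorem 1.4] assumes a compact $E\subset\mathbb R^d$, bounded Lipschitz kernels, mixing conditions, and small $\lambda,\varepsilon$. It states that $\mathcal E_n\to0$ as $n,N\to\infty$, and that $\sup_n\mathcal E_n\to0$ if the initial data converge. It gives no rate. The contraction constant chosen in its Lemma 2.3 requires $4\lambda M<\varepsilon$, where $M$ bounds $P$ and $P'$.

I know of no stronger theorem for this model. The closest results for related models are the following.

* **Chemotaxis and memory.** Pal Majumder [2] obtains uniform, dimension-dependent Wasserstein rates for a smooth variant with small parameters. Budhiraja–Fan [3] and Le Meur [4] treat diffusions in which confinement dominates the interaction.
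* **Nonlinear chains.** Vuckovic [5] obtains Wasserstein rates $N^{-1/d}$ for Lipschitz kernels. Del Moral–Rio [6] prove uniform concentration from stability of a first-order expansion with second-order remainder. Cohen–Huffman [7] obtain a uniform weak error $1/N$ for exponentially stable, smooth, finite-state jump processes. All these conditions are sufficient ones.
* **Sharp chaos.** The entropy rate $k^2/N^2$ for pairwise diffusions is due to Lacker [8], and uniformly in time to Lacker–Le Flem [9]. Hess-Childs–Rowan [10] obtain it in $\chi^2$. Arnese–Lacker [11] treat non-pairwise drifts with six bounded derivatives, uniformly in time under monotonicity and a further smallness condition. They also show that Lipschitz dependence alone does not give this rate.

The results that need smoothness do not apply to (1), because $\psi$ has a corner at $0$. We will see that the corner changes the true rate.

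## 2. New results

Throughout we assume that there are probability measures $\nu,\pi,\rho$ and positive constants $q,M,B$ such that

**(A)** $P(x,y),P'(x,y)\le M$ on $S\times S$, and for $x\in E$,
$$q\nu\le Q(x,\cdot)\le B\pi,\qquad Q_0(x,\cdot)\le B\pi,\qquad P'(x,\cdot)\le B\rho .$$

This is weaker than the hypotheses of [1]. The bound $M$ and the minorisation are assumed there. The dominations follow from its Assumptions 4(2) and 5, which give bounds of the form $Q(x,\cdot)\le Q(x_0,\cdot)+C\operatorname{diam}(E)\,\bar p$.

We call the model *elliptic* if one can take $\pi=\nu$. This is an additional hypothesis, used only where stated.

We call the model *Gaussian* if $S=\mathbb R^d$, $\ell$ is Lebesgue measure, $E$ is compact, $P(x,\cdot)=\mathcal N(x,\sigma^2I)$ and $P'(x,\cdot)=\mathcal N(x,\sigma'^2I)$.

Write $\|\cdot\|_p$ for the $L^p(\pi)$ norm, and identify measures $m\ll\pi$ with their densities. Set

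$$\mathcal X=\{(m,\eta):m\le2B\pi,\ \eta\le M\},\qquad \|(m,\eta)\|=\|m\|_2+\|\eta\|_2+\|\eta\|_\ell .$$

Modulo null sets, $\mathcal X$ is bounded, convex and complete. The map $\Phi$ sends every state into $\mathcal X$. Our stability condition is:

**(S)** Some iterate of $\Phi$ is a strict contraction of $\mathcal X$.

A start is *matched* if $\eta_0^N=\eta_0$ and the $X_0^i$ are independent with average law $m_0$. This includes i.i.d. positions, and deterministic positions with $m_0=m_0^N$. Unless stated otherwise, constants $c,C>0$ depend only on the model, including $\lambda$ and $\varepsilon$.

**Theorem 1 (characterisation).** Let $\lambda$ and $\varepsilon$ be arbitrary.

(a) Assume (S). Then $\Phi$ has a unique fixed point, which attracts every orbit exponentially fast. There is $\theta<1$ such that, for arbitrary random initial data,

$$\mathcal E_n\le \frac C{\sqrt N}+C\theta^n\min\Big\{1,\ \mathcal E_0+\mathbb E\sup_E|\eta_0^N-\eta_0|\Big\}.$$

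For matched starts, $\mathbb P(e_n(f)>t)\le2e^{-cNt^2}$ for all $n,N,t$ and $|f|\le1$. For these starts, $\mathcal E_n\ge c/\sqrt N$ for all $n\ge2$ unless $\nu$ is a point mass.

(b) Conversely, suppose the model is elliptic and there is $C_0$ with $\mathcal E_n\le C_0/\sqrt N$ for all $n$, $N$ and matched starts. Then (S) holds.

To verify (S), let $g_j(z,\cdot)=\delta_zP'P^j$ and define

$$w_j=\varepsilon(1-\varepsilon)^j,\qquad \omega_j=\sup_{x,y,z\in E}|g_j(z,x)-g_j(z,y)|,\qquad J=\lambda\sum_{j\ge0}w_j\omega_j .$$

**Theorem 2 (range of parameters).**

(a) If $2Je^J<q$, then (S) holds. In particular it holds for $\lambda\le q/(3M)$ and every $\varepsilon$. In the Gaussian model it holds if $\lambda\varepsilon\le q/(3C_*)$, where

$$C_*=\frac{\operatorname{diam}(E)^2}{2(2\pi)^{d/2}}\sum_{j\ge0}(\sigma'^2+j\sigma^2)^{-1-d/2}<\infty .$$

(b) For all $d,\sigma,\sigma'$ there are elliptic Gaussian data $(E,Q,Q_0)$ and a constant $C^*$, independent of $\lambda$ and $\varepsilon$, with the following property. Whenever $\lambda\varepsilon\ge C^*$, some i.i.d. matched start has $\liminf_n\mathcal E_n\ge1/32$ for every $N$.

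Theorems 1(a) and 2(a) contain both parts of [1, Theorem 1.4]. For Gaussian fields, the proved range of $\lambda$ grows from order $\varepsilon$ to the optimal order $1/\varepsilon$.

Now let $\mathbf P_n^k$ be the law of $(X_n^1,\dots,X_n^k)$, and let $\chi_n(k)=\chi^2(\mathbf P_n^k\,|\,m_n^{\otimes k})$. This divergence dominates the relative entropy. For $\gamma\in[0,1]$, consider the margin condition

**(M$_\gamma$)** $\displaystyle\int\nu\{x:|\eta_n(x)-\eta_n(y)|\le t\}^2\,\nu(dy)\le C_\gamma t^{2\gamma}$ for all $n\ge1$ and $t>0$.

Condition (M$_0$) always holds.

**Theorem 3 (sharp chaos).** Assume ellipticity, (S), and an i.i.d. matched start.

(a) For all $n$ and $1\le k\le cN$,

$$0\le\chi_n(k)-k\chi_n(1)\le C\frac{k^2}{N^2},\qquad \big\|\mathbf P_n^k-(\mathbf P_n^1)^{\otimes k}\big\|_{TV}\le C\frac kN .$$

(b) Under (M$_\gamma$), with $C$ depending also on $C_\gamma$,

$$\sup_n\chi_n(k)\le C\Big(\frac{k^2}{N^2}+\frac k{N^{1+\gamma}}\Big),\qquad 1\le k\le cN .$$

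(c) For every $\gamma\in[0,1]$, some model satisfying these hypotheses and (M$_\gamma$) has $\chi_2(k)\ge c(k^2/N^2+k/N^{1+\gamma})$ for all large $N$ and $2\le k\le N$.

(d) Suppose the model is Gaussian and $\nu$ has a bounded Lebesgue density. Then (M$_\gamma$) holds for some $\gamma>0$. It holds with $\gamma=1$ if $d\ge2$, $\operatorname{diam}E<\sigma'$ and $\eta_0=m_0P'$.

Thus, in the elliptic case, a uniform $N^{-1/2}$ bound on the mean error already forces exponential stability, Gaussian concentration and the sharp chaos bounds. No further smallness is needed.

The main new arguments are those for Theorems 1(b) and 3. Theorem 1(a) uses the standard telescoping of [1, 6], applied to a smoothed state.

## 3. Basic estimates

Put $\alpha=qe^{-\lambda M}$ and $R=2B/\alpha>1$. Choose jointly measurable $\pi$-densities $Q(x,y),Q_0(x,y)\le B$. Then $K^\eta$ has a density $K^\eta(x,y)\le2B$. If $\eta\le M$, then $K^\eta(x,\cdot)\ge\alpha\nu$. In the elliptic case we may therefore take $K^\eta(x,y)\ge\alpha$ for such $\eta$.

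Both systems satisfy

$$\eta_n=(1-\varepsilon)^n\eta_0P^n+\sum_{j<n}w_j\,m_{n-1-j}P'P^j .\tag{2}$$

For a signed density $\zeta$, put $[\zeta]=\|\zeta\|_2+\|\zeta\|_\ell$. For $j\ge1$ we have $\|\zeta P^j\|_\ell\le\|\zeta\|_\ell$ and $\sup|\zeta P^j|\le M\|\zeta\|_\ell$. Hence $[\zeta P^j]\le(1+M)[\zeta]$ for all $j$.

Let $\delta=\eta-\eta'$. Since $\psi$ is 1-Lipschitz,

$$|K^\eta(x,y)-K^{\eta'}(x,y)|\le C\big(|\delta(x)|+|\delta(y)|+\|\delta\|_1\big).\tag{3}$$

We also use the weaker norm $\|(m,\eta)\|_w=\|m\|_1+\|\eta\|_1+\|\eta\|_\ell$.

**Lemma 4.** On $\mathcal X$, the map $\Phi$ is Lipschitz for both norms, and $\|\Phi^2\mu-\Phi^2\mu'\|\le C\|\mu-\mu'\|_w$.

*Proof.* Let $(m_1,\eta_1)$ and $(m_1',\eta_1')$ be the images of $\mu$ and $\mu'$. Both $\sup|\eta_1-\eta_1'|$ and $\|\eta_1-\eta_1'\|_\ell$ are at most $C\|\mu-\mu'\|_w$. By (3) and $m\le2B\pi$,

$$|m_1(y)-m_1'(y)|\le C\big(\|\mu-\mu'\|_w+|\eta(y)-\eta'(y)|\big).$$

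These bounds give both Lipschitz properties. Applying them twice gives the last claim. ∎

For a real random variable, let $\|Z\|_{\rm sg}=\sup_{p\ge2}p^{-1/2}(\mathbb E|Z|^p)^{1/p}$. A bound $\|Z\|_{\rm sg}\le C/\sqrt N$ gives $\mathbb Ee^{cNZ^2}\le2$, and hence Gaussian tails.

**Lemma 5.** Let $\Xi$ be the empirical measure of $N$ independent points of $E$, minus its mean. For $|f|\le1$ and a deterministic field $\eta$, the variables $\Xi(f)$, $\|\Xi K^\eta\|_2$ and $[\Xi P']$ have sg-norm at most $C/\sqrt N$.

*Proof.* For $\Xi(f)$ this is Hoeffding's inequality. Each of $\|\Xi K^\eta\|_2$, $\|\Xi P'\|_2$ and $\|\Xi P'\|_\ell$ is an $L^2$ or $L^1$ norm, under $\pi$ or $\rho$, of a function $y\mapsto\Xi(h(\cdot,y))$ with $h$ bounded. Apply Jensen's inequality and Fubini's theorem to its $p$-th power. ∎

For $n\ge1$ define the smoothed state

$$\hat\mu_n=(\hat m_n,\eta_n^N)=\Phi(m_{n-1}^N,\eta_{n-1}^N)\in\mathcal X .$$

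It is $\mathcal F_{n-1}$-measurable. Given $\mathcal F_{n-1}$, the $X_n^i$ are independent, have densities at most $2B$, and have average law $\hat m_n$. With $\Xi=m_n^N-\hat m_n$ we have

$$\hat\mu_{n+1}-\Phi\hat\mu_n=(\Xi K^{\eta_n^N},\ \varepsilon\,\Xi P').$$

Lemma 5, applied conditionally, gives

$$\big\|\,\|\hat\mu_{n+1}-\Phi\hat\mu_n\|\,\big\|_{\rm sg}\le C/\sqrt N,\qquad \mathbb E\hat\mu_{n+1}=\mathbb E\,\Phi\hat\mu_n .\tag{4}$$

For a matched start, (4) also holds at $n=0$, with $\hat\mu_0=\mu_0$.

## 4. Proof of Theorem 1

### Part (a)

By (S) and Lemma 4, $\Phi^n$ is $C\theta^n$-Lipschitz on $\mathcal X$ in both norms, for some $\theta<1$. Banach's theorem gives the claims about the fixed point. For $n\ge1$,

$$\hat\mu_n-\mu_n=\big(\Phi^{n-1}\hat\mu_1-\Phi^{n-1}\mu_1\big)+\sum_{t=2}^n\big(\Phi^{n-t}\hat\mu_t-\Phi^{n-t}\Phi\hat\mu_{t-1}\big).\tag{5}$$

By (4), the norm of the sum has sg-norm at most $C/\sqrt N$. For a matched start the same holds for the first term. Lemma 5 controls $(m_n^N-\hat m_n)(f)$. Using (2) for the pointwise field error, we obtain for matched starts

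$$\big\|\,\|\hat\mu_n-\mu_n\|\,\big\|_{\rm sg}+\|e_n(f)\|_{\rm sg}+\sup_x\|\eta_n^N(x)-\eta_n(x)\|_{\rm sg}\le C/\sqrt N .\tag{6}$$

For a general start, (3), Fubini's theorem and the boundedness of $\mathcal X$ give

$$\mathbb E\|\hat\mu_1-\mu_1\|_w\le C\min\{1,\mathcal E_0+\mathbb E\sup_E|\eta_0^N-\eta_0|\}.$$

Inserting this in (5) proves the upper bound on $\mathcal E_n$.

For $n\ge2$, the conditional law of each $X_n^i$ dominates $\alpha\nu$. So $Z=(m_n^N-m_n)(f)$ satisfies $\mathbb EZ^2\ge\alpha\operatorname{Var}_\nu(f)/N$. The lower bound follows from (6) and $\mathbb EZ^2\le(\mathbb E|Z|)^{2/3}(\mathbb EZ^4)^{1/3}$. ∎

### Part (b)

The idea is to use the agents' noise as a probe. Given two orbits at distance $A/\sqrt N$, a particle system following the first eventually comes within $O(1/\sqrt N)$ of the second. It must then follow both, so the orbits have moved closer.

Let $\mathcal X_+=\{(m,\eta)\in\mathcal X:m\ge\alpha\nu\}$. This set contains $\Phi(\mathcal X)$. We write $H$ for relative entropy, and use $H(a|a')\le\|a-a'\|_2^2/\alpha$ for densities with $a'\ge\alpha$.

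**Step 1. For every matched start and $n\ge1$,**

$$\mathbb E\|\hat\mu_n-\mu_n\|\le C/\sqrt N.\tag{7}$$

Let $\delta_n=\eta_n^N-\eta_n$. The hypothesis, (2) and Fubini's theorem give $\mathbb E(\|\delta_n\|_1+\|\delta_n\|_\ell)\le C/\sqrt N$. Next,

$$\hat m_{n+1}-m_{n+1}=(m_n^N-m_n)K^{\eta_n}+m_n^N(K^{\eta_n^N}-K^{\eta_n}).\tag{8}$$

The first term has expected $L^1$ norm at most $2BC_0/\sqrt N$. The second vanishes for $n=0$. For $n\ge1$ its expected $L^1$ norm is at most $C\mathbb E\|\delta_n\|_1$, by (3) and conditioning on $\mathcal F_{n-1}$. Thus (7) holds for $\|\cdot\|_w$.

For $n\ge3$, Lemma 4 gives

$$\|\hat\mu_n-\mu_n\|\le\|\hat\mu_n-\Phi^2\hat\mu_{n-2}\|+C\|\hat\mu_{n-2}-\mu_{n-2}\|_w .$$

The first term on the right is controlled by (4) and the Lipschitz property, as are the cases $n=1,2$. This proves (7).

**Step 2. All iterates $\Phi^n$ are $\Lambda$-Lipschitz on $\mathcal X_+$, for a single constant $\Lambda$.**

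Let $\mu,\mu'\in\mathcal X_+$ and $b=\|\mu-\mu'\|>0$. Since $\mathcal X$ is bounded, we may assume $b$ is small. Let $\mathbb P,\mathbb P'$ be the laws of the position paths for the two i.i.d. matched starts.

Along a given path, the two fields at time $t$ differ by $(1-\varepsilon)^t(\eta-\eta')P^t$. By the chain rule and (3), on any time horizon,

$$H(\mathbb P|\mathbb P')\le Nb^2/\alpha+CN\sum_{t\ge0}(1-\varepsilon)^{2t}b^2\le CNb^2 .$$

Take $N=\lfloor c/b^2\rfloor$ with $c$ small. By Pinsker's inequality, $\mathbb P$ and $\mathbb P'$ differ by at most $1/4$ on every event.

Fix $|f|\le1$. The event $|m_n^N(f)-m_n(f)|\le4C_0/\sqrt N$ has $\mathbb P$-probability at least $3/4$. The same event with $m_n'$ in place of $m_n$ has $\mathbb P'$-probability at least $3/4$, hence $\mathbb P$-probability at least $1/2$. The two events intersect, so

$$\|m_n-m_n'\|_1\le8C_0/\sqrt N\le Cb\quad\text{for all }n.$$

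Now (2) gives $\|\mu_n-\mu_n'\|_w\le Cb$, and Lemma 4 completes the step.

**Step 3. Reaching a nearby orbit.** We claim there is $C_1$ with the following property. For each $r\ge1$ there are $T\ge1$ and $p\in(0,1)$, independent of $N$, such that

$$\mathbb P\Big(\|\hat\mu_{t+T}-\mu'_{t+T}\|\le\frac{C_1}{\sqrt N}\,\Big|\,\mathcal F_{t-1}\Big)\ge p\quad\text{on }\Big\{\|\hat\mu_t-\mu_t'\|\le\frac r{\sqrt N}\Big\}.\tag{9}$$

This holds for every $t\ge1$, every orbit $(\mu_n')$ in $\mathcal X_+$, and every system with $\eta_0^N\le M$.

By the Markov property we may take $t=1$ and deterministic initial data. Let $h=m_1'-\hat m_1$, so that $\nu(h_+)=\nu(h_-)$. With $K=K^{\eta_0^N}$, define

$$\tilde K(x,y)=K(x,y)\Big(1-\frac{h_-(y)}{\hat m_1(y)}\Big)+\frac{h_+(y)}{\nu(h_+)}\int K(x,z)\frac{h_-(z)}{\hat m_1(z)}\,\nu(dz),$$

and let $\tilde K=K$ if $h=0$. This is a Markov density with $m_0^N\tilde K=m_1'$. Since $K\le R\hat m_1$, we have $|\tilde K(x,y)-K(x,y)|\le R|h(y)|$.

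Under a new law $\tilde{\mathbb P}$, let the agents move independently, first with $\tilde K$ and then with $K^{\eta_1'},K^{\eta_2'},\dots$. Define $\eta_n^N$ and $\hat\mu_n$ by the same functions of the path as before. Under $\tilde{\mathbb P}$ the agents are independent, with average law $m_n'$ at each time $n\ge1$.

Put $\beta_n=(1+r(1-\varepsilon)^{n-1})/\sqrt N$. Formula (2), started at time 1, and Lemma 5 give $\tilde{\mathbb E}\,[\eta_n^N-\eta_n']^2\le C\beta_n^2$. The transition densities are still bounded by a constant. So (3) and conditioning on $\mathcal F_{n-1}$ give

$$\tilde{\mathbb E}\,\|K^{\eta_n^N}(X_n^i,\cdot)-K^{\eta_n'}(X_n^i,\cdot)\|_2^2\le C\beta_n^2 .\tag{10}$$

The decomposition (8), with $\mu'$ in place of $\mu$, now yields $\tilde{\mathbb E}\|\hat\mu_{n+1}-\mu_{n+1}'\|\le C\beta_n$. None of these constants depends on $r$.

Choose $T$ with $r(1-\varepsilon)^{T-1}\le1$, and put $C_1=4C$. By Markov's inequality, the event $G=\{\|\hat\mu_{1+T}-\mu'_{1+T}\|\le C_1/\sqrt N\}\in\mathcal F_T$ has $\tilde{\mathbb P}(G)\ge1/2$. On $\mathcal F_T$, the chain rule and (10) give

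$$H(\tilde{\mathbb P}|\mathbb P)\le R^2r^2/\alpha+CT(1+r)^2 .$$

This bound does not depend on $N$. The entropy inequality $\tilde{\mathbb P}(G)\log(1/\mathbb P(G))\le H(\tilde{\mathbb P}|\mathbb P)+\log2$ proves (9).

**Step 4. Contraction.** Fix $A\ge1$. Let $\mu,\mu'\in\mathcal X_+$, $b=\|\mu-\mu'\|>0$ and $N=\lceil A^2/b^2\rceil$. Then $A\le b\sqrt N\le A+\operatorname{diam}\mathcal X$.

Run the system from the i.i.d. start matched to $\mu$. By Steps 1 and 2 there is $r=r(A)$ with

$$\mathbb P\big(\|\hat\mu_t-\mu_t'\|>r/\sqrt N\big)\le1/4\quad\text{for all }t\ge1 .$$

Take $T,p$ from Step 3 and put $t_j=1+jT$. Let $\tau$ be the first $t_j$ with $\|\hat\mu_{t_j}-\mu'_{t_j}\|\le C_1/\sqrt N$. Since $\{\tau>t_j\}\in\mathcal F_{t_j-1}$, (9) gives

$$\mathbb P(\tau=t_{j+1})\ge p\,\big(\mathbb P(\tau>t_j)-1/4\big).$$

Hence $\mathbb P(\tau>t_j)\le1/4+(1-p)^j$. So $\mathbb P(\tau\le n)\ge1/2$ for some $n=n(A)$ that does not depend on $\mu,\mu'$.

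On $\{\tau\le n\}$, Step 2 gives

$$\|\mu_n-\mu_n'\|\le\|\mu_n-\hat\mu_n\|+\|\hat\mu_n-\Phi^{n-\tau}\hat\mu_\tau\|+\Lambda C_1/\sqrt N .$$

Take expectations on this event. The first term is bounded by (7). For the second, condition on $\mathcal F_{t-1}$ on $\{\tau=t\}$, and apply (7) to the system restarted at time $t-1$. We obtain

$$\|\Phi^n\mu-\Phi^n\mu'\|\le C_2/\sqrt N\le C_2\,b/A,$$

with $C_2$ independent of $A$. For $A$ large, $\Phi^{n+1}$ is therefore a strict contraction of $\mathcal X$. ∎

## 5. Proof of Theorem 2

### Part (a)

Choose $\beta$ with $2J<\beta<qe^{-J}$. By (2), every orbit in $\mathcal X$ satisfies $\lambda\operatorname{osc}_E\eta_n\le J+\lambda M(1-\varepsilon)^n$. Hence there is $n_0\ge1$ such that $K^{\eta_n}(x,\cdot)\ge\beta\nu$ for all $n\ge n_0$.

Take two orbits at initial distance $b$. Put $x_n=\frac12\|m_n-m_n'\|_1$ and $a_j=2\lambda w_j\omega_j$, so that $\sum_j a_j=2J$. The function $z\mapsto g_j(z,x)-g_j(z,y)$ has oscillation at most $2\omega_j$ on $E$. Thus, for $n\ge1$,

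$$\sup_{E\times E}|u_{\eta_n}-u_{\eta_n'}|\le\sum_{j<n}a_jx_{n-1-j}+2\lambda M(1-\varepsilon)^nb .$$

Use the minorisation, and (1) with $0\le f\le1$. For $n\ge n_0$ this gives

$$x_{n+1}\le(1-\beta)x_n+\sum_{j<n}a_jx_{n-1-j}+2\lambda M(1-\varepsilon)^nb .$$

Since $2J<\beta$, there is $\theta\in(1-\varepsilon,1)$ with

$$\kappa:=(1-\beta)\theta^{-1}+\sum_ja_j\theta^{-j-2}<1 .$$

By Lemma 4, $x_n\le C'\theta^nb$ for $n\le n_0$. Enlarge $C'$ so that $\kappa C'+2\lambda M/\theta\le C'$. The same bound then holds for all $n$ by induction. Formula (2) and Lemma 4 give $\|\mu_n-\mu_n'\|\le C\theta^nb$, which proves (S).

The condition $2Je^J<q$ holds if $J\le q/3$, and always $J\le\lambda M$. In the Gaussian model, $g_j(z,x)=G_j(|x-z|)$, where

$$G_j(t)=(2\pi s_j)^{-d/2}e^{-t^2/(2s_j)},\qquad s_j=\sigma'^2+j\sigma^2 .$$

Then $\omega_j\le G_j(0)-G_j(\operatorname{diam}E)$, and $1-e^{-t}\le t$ gives $J\le C_*\lambda\varepsilon$. ∎

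### Part (b)

Let $E=U_+\cup U_-$, where $U_\pm$ are the closed balls of radius $r<1/2$ about $\pm e_1$. Let $\nu,\nu_\pm$ be the uniform laws on $E,U_\pm$. Put $Q(x,\cdot)=Q_0(x,\cdot)=\nu$ and $f=1_{U_+}-1_{U_-}$. Choose $r$ so small that, for all $j$,

$$\frac{G_j(2r)-G_j(2-2r)}{G_j(0)-G_j(2+2r)}=\frac{\int_{2r}^{2-2r}te^{-t^2/(2s_j)}dt}{\int_0^{2+2r}te^{-t^2/(2s_j)}dt}\ge\frac{32}{33}.$$

This is possible because $s_j\ge\sigma'^2$. Set $C^*=64\log16/(G_0(0)-G_0(2))$.

Start from $m_0=\nu_+$ and $\eta_0=\sum_{j\ge0}w_jm_0P'P^j$. With the convention $m_t=m_0$ for $t<0$, we have $\eta_n=\sum_{j\ge0}w_jm_{n-1-j}P'P^j$.

*The mean-field orbit stays asymmetric.* We show by induction that $m_n(f)\ge1/32$. If $m(f)\ge1/32$, $x\in U_+$ and $y\in U_-$, then

$$\begin{aligned}mP'P^j(x)-mP'P^j(y)&\ge\tfrac{33}{64}\big(G_j(2r)-G_j(2-2r)\big)-\tfrac{31}{64}\big(G_j(0)-G_j(2+2r)\big)\\&\ge\tfrac1{64}\big(G_j(0)-G_j(2)\big).\end{aligned}$$

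Assume the claim up to time $n$. Keeping only the term $j=0$ gives $\psi(u_{\eta_n}(x,y))\le1/16$ for such $x,y$.

Since $\nu(f)=0$, we have $K^{\eta_n}f(x)=\int\psi(u_{\eta_n}(x,y))f(y)\,\nu(dy)$. This is nonnegative on $U_-$, where all proposals into $U_+$ are accepted. On $U_+$ it is at least $\frac12(V(x)-\frac1{16})$, where $V(x)=\nu_+\{y:\eta_n(y)\ge\eta_n(x)\}$.

Now $\nu_+\{V\le t\}\le t$. The restriction of $m_n$ to $U_+$ is at most $\nu_+$ and has mass at least $1/2$. Hence

$$\int_{U_+}V\,dm_n\ge\int_0^{1/2}(\tfrac12-t)\,dt=\tfrac18,$$

and $m_{n+1}(f)\ge\frac12(\frac18-\frac1{16})=\frac1{32}$.

*The finite system becomes symmetric.* We use the coupling idea of [12]. Couple the system with one started from the mirror-image data, using a maximal coupling of the next configurations at each step.

From any state, the next configurations agree with probability at least $\alpha^N$. If they agree at times $t-j,\dots,t$, then the fields at time $t$ differ by at most $M(1-\varepsilon)^j$. The next configurations then disagree with probability at most

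$$\min\{1-\alpha^N,\ 2N\lambda M(1-\varepsilon)^j\}.$$

These numbers are summable and less than 1. So, given any past, the probability of agreeing forever from the next step is at least a fixed positive number. By Lévy's 0–1 law the configurations eventually agree almost surely.

Mirror symmetry now gives $\mathbb E\,m_n^N(f)\to0$, whereas $m_n(f)\ge1/32$. ∎

## 6. Proof of Theorem 3

We first bound the $\chi^2$-divergence of a positive fraction of the agents, using hypercontractivity. The Hoeffding decomposition then gives the dependence on $k$. Both tools are classical [13, 14].

Taylor's formula shows that if $0\le Z\le R$, $\mathbb EZ=1$ and $s\ge2$, then

$$\mathbb EZ^s\le1+\tfrac12s(s-1)R^{s-2}\operatorname{Var}Z.\tag{11}$$

**Lemma 6.** There is $r=r(R)\in(1,2)$ with the following property. Let $K$ have a $\nu$-density in $[\alpha,2B]$, let $m$ be a probability measure, and let $m'=mK$. Then for all $L$ and $f$,

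$$\|K^{\otimes L}f\|_{L^2(m^{\otimes L})}\le\|f\|_{L^{2/r}(m'^{\otimes L})}.$$

*Proof.* The adjoint is $K^*g(y)=\int t(x,y)g(x)\,m(dx)$, where $t(x,y)=K(x,y)/m'(y)\in[1/R,R]$. The kernel $(t-1/R)/(1-1/R)$ is doubly stochastic for $(m,m')$. So $K^*$ contracts mean-zero functions in $L^2$ by the factor $1-1/R$.

Choose $s>2$ with $(s-1)R^{s-2}(1-1/R)^2\le1$. If $g\ge0$ and $m(g)=1$, then $0\le K^*g\le R$, and (11) gives

$$m'\big((K^*g)^s\big)\le1+\tfrac s2\operatorname{Var}_mg\le m(g^2)^{s/2}.$$

Thus $K^*:L^2(m)\to L^s(m')$ has norm at most 1. This property tensorises by Minkowski's integral inequality. Take adjoints and put $r=2(s-1)/s$. ∎

### Part (a)

We claim that, for $c$ small and $L=\lfloor cN\rfloor\ge1$,

$$\sup_n\chi_n(L)\le3.\tag{12}$$

Let $A_n=(1+\chi_n(L))^{1/2}$. This is the $L^2(m_n^{\otimes L})$ norm of the density of $\mathbf P_n^L$. The initial field is deterministic, so $A_0=A_1=1$.

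Fix $n\ge1$. Put $\delta_n=\eta_n^N-\eta_n$ and

$$\xi_i=\|K^{\eta_n^N}(X_n^i,\cdot)-K^{\eta_n}(X_n^i,\cdot)\|_2\le C\big(|\delta_n(X_n^i)|+\|\delta_n\|_2\big).$$

Conditioning on $\mathcal F_{n-1}$ gives $\mathbb E|\delta_n(X_n^i)|^p\le2B\sup_x\mathbb E|\delta_n(x)|^p$. By (6), there is $c_0>0$ with $\mathbb Ee^{c_0N\xi_i^2}\le2$.

Given $\mathcal F_n$, draw independent $Y^i\sim K^{\eta_n}(X_n^i,\cdot)$ for $i\le L$, and set

$$Z=\prod_{i\le L}\frac{K^{\eta_n^N}(X_n^i,Y^i)}{K^{\eta_n}(X_n^i,Y^i)}.$$

Each factor lies in $[0,R]$, has conditional mean 1, and has conditional variance at most $\xi_i^2/\alpha$. Let $r'=r/(r-1)$. By (11) and convexity, if $Cc\le c_0$ then

$$\mathbb EZ^{r'}\le\mathbb E\exp\Big(C\sum_{i\le L}\xi_i^2\Big)\le\frac1L\sum_{i\le L}\mathbb Ee^{CL\xi_i^2}\le2 .$$

For $f\ge0$, the Cauchy–Schwarz inequality and Lemma 6 give

$$\mathbb Ef(Y)^r\le A_n\big\|(K^{\eta_n})^{\otimes L}f^r\big\|_{L^2(m_n^{\otimes L})}\le A_n\|f\|^r_{L^2(m_{n+1}^{\otimes L})}.$$

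By Hölder's inequality,

$$\mathbf P_{n+1}^L(f)=\mathbb E\big(f(Y)Z\big)\le A_n^{1/r}\,2^{1/r'}\,\|f\|_{L^2(m_{n+1}^{\otimes L})}.$$

So $A_{n+1}\le A_n^{1/r}2^{1/r'}$. By induction $A_n\le2$, which is (12).

Write the density of $\mathbf P_n^L$ as its orthogonal Hoeffding decomposition $\sum_{I\subset\{1,\dots,L\}}F_I$ in $L^2(m_n^{\otimes L})$. Here $F_\emptyset=1$, and $F_I$ depends only on the coordinates in $I$ and has mean zero in each of them. By exchangeability, the squared norm of $F_I$ is a number $v_{|I|}$ depending only on $|I|$. The density of $\mathbf P_n^k$ is the sum over $I\subset\{1,\dots,k\}$, so

$$\chi_n(k)=\sum_{j\ge1}\binom kjv_j.\tag{13}$$

Since $\binom kj\le(k/L)^j\binom Lj$, (12) gives

$$\chi_n(1)=v_1\le3/L,\qquad 0\le\chi_n(k)-kv_1\le3k^2/L^2 .$$

The density of $(\mathbf P_n^1)^{\otimes k}$ is $\prod_{i\le k}(1+F_{\{i\}})$. Its components of order 0 and 1 are those of $\mathbf P_n^k$. Its other components have total squared norm $\sum_{j\ge2}\binom kjv_1^j\le Ck^2/L^2$. The two densities are therefore within $Ck/N$ in $L^2$, and hence in $L^1$. ∎

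### Part (b)

By part (a), it suffices to show $\chi_n(1)\le CN^{-1-\gamma}$. Let $\bar\mu_n=(\bar m_n,\bar\eta_n)=\mathbb E\hat\mu_n\in\mathcal X$. Then $\bar m_n=\mathbf P_n^1$ and $\bar\mu_1=\mu_1$. We show that for $n\ge1$,

$$\|\bar\mu_{n+1}-\Phi\bar\mu_n\|\le CN^{-(1+\gamma)/2}.\tag{14}$$

By (4), the difference equals $\mathbb E\Phi\hat\mu_n-\Phi\mathbb E\hat\mu_n$. Its field component vanishes by linearity. Put $u=u_{\eta_n}(x,y)$ and $\Delta=u_{\eta_n^N}(x,y)-u$. By (1), the measure component has norm at most $C\|\int|\Gamma(x,\cdot)|\,\nu(dx)\|_2$, where

$$\Gamma(x,y)=\operatorname{Cov}\big(\hat m_n(x),\psi(u+\Delta)\big)+\bar m_n(x)\big(\mathbb E\psi(u+\Delta)-\psi(u+\mathbb E\Delta)\big).$$

By (6) and the Cauchy–Schwarz inequality, the covariance contributes at most $C/N$.

For the other term write $\psi(u)=\varphi(u)-u_+$. The function $\varphi$ is $C^1$ and $\varphi'$ is 1-Lipschitz. With the convention $\psi'(0)=0$,

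$$|\psi(u+z)-\psi(u)-\psi'(u)z|\le z^2/2+(|z|-|u|)_+ .$$

The right side is convex in $z$. Apply this at $z=\Delta$ and at $z=\mathbb E\Delta$, and then use (6):

$$\begin{aligned}|\mathbb E\psi(u+\Delta)-\psi(u+\mathbb E\Delta)|&\le\mathbb E\Delta^2+2\,\mathbb E(|\Delta|-|u|)_+\\&\le\frac CN+4\int_0^\infty e^{-cNt^2}1_{\{|u|\le t\}}\,dt.\end{aligned}\tag{15}$$

Integrate in $x$ and take the $L^2(\nu)$ norm in $y$. By Minkowski's inequality and (M$_\gamma$), the last term contributes at most

$$C\int_0^\infty e^{-cNt^2}t^\gamma\,dt\le CN^{-(1+\gamma)/2}.$$

This proves (14).

Telescoping as in (5) gives $\|\bar m_n-m_n\|_2\le CN^{-(1+\gamma)/2}$. Since $m_n\ge\alpha$ for $n\ge2$, the bound on $\chi_n(1)$ follows. ∎

### Part (c)

Let $S=E=\mathbb R/\mathbb Z$, and let $\ell=\nu=m_0=Q(x,\cdot)=Q_0(x,\cdot)$ be Lebesgue measure. Put $b(x)=\cos2\pi x$ and $v(x)=4\operatorname{dist}(x,\frac12\mathbb Z)$. Under $\nu$, the variable $v$ is uniform on $[0,1]$.

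For $\gamma=0$, let $h=0$. Otherwise let $h=v^p-\frac1{p+1}$, with $p=3/(2\gamma)$ if $0<\gamma<1$ and $p=1$ if $\gamma=1$. Take

$$\eta_0=1,\qquad P=1,\qquad P'(z,x)=1+\tfrac14\big(h(x)+b(z)b(x)\big),\qquad \lambda=\tfrac15,\qquad \varepsilon=\tfrac12 .$$

Condition (S) holds by Theorem 2(a). By induction, $m_n$ is invariant under the shift by $1/2$. Hence $m_n(b)=0$, and $\eta_n=1+h/8$ for $n\ge1$.

*The margin condition.* For $a,v\ge0$ we have $|a^p-v^p|\ge\max\{|a-v|^p,\,v^{p-1}|a-v|\}$. So for $\gamma>0$,

$$\nu\{x:|h(x)-h(y)|\le t\}\le2\min\{t^{1/p},\ t\,v(y)^{1-p}\}.\tag{16}$$

The integral of the square is $O(t^{3/p})$ for $p>3/2$, and $O(t^2)$ for $p=1$. Thus (M$_\gamma$) holds.

*The law at time 2.* The $X_1^i$ are i.i.d. uniform and independent of $\mathcal F_0$. Given $\mathcal F_0$, the $X_2^i$ are therefore i.i.d., with density $y\mapsto\int\psi(u+\Delta)\,dx$ plus a term independent of $y$. Here

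$$u=\frac{h(x)-h(y)}{40},\qquad \Delta=Z_N\,(b(x)-b(y)),\qquad Z_N=\frac{m_0^N(b)}{40}.$$

The variable $Z_N$ is symmetric, and $\sqrt NZ_N$ has a nondegenerate normal limit.

*The term $v_1$, for $\gamma<1$.* Symmetry gives $\mathbb E(u+\Delta)_+-u_+=\frac12\mathbb E(|\Delta|-|u|)_+$. Using $\psi=\varphi-u_+$, we find that the density of $\mathbf P_2^1-m_2$ is, uniformly in $y$,

$$-\big(G(y)-\nu(G)\big)+O(1/N),\qquad G(y)=\tfrac12\int\mathbb E(|\Delta|-|u|)_+\,dx .$$

If $\gamma=0$, then $G(y)=\frac12\mathbb E|Z_N|\int|b(x)-b(y)|\,dx$. The integral is not constant in $y$, so $\operatorname{Var}_\nu G\ge c/N$.

If $0<\gamma<1$, put $a=\frac18N^{-1/(2p)}$. For $|y|\le a$ and $|x-\frac12|\le a$ we have $|u|\le N^{-1/2}$ and $|\Delta|\ge|Z_N|$. So $G\ge caN^{-1/2}$ on $[-a,a]$ for large $N$. On $\{v\ge1/2\}$, (16) and the tail bound used in (15) give $G\le C/N$. Hence

$$\operatorname{Var}_\nu G\ge ca^3/N\ge c'N^{-1-\gamma}.$$

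In both cases $v_1=\chi_2(1)\ge cN^{-1-\gamma}$ for large $N$, because $m_2\le2$.

*The term $v_2$, for every $\gamma$.* We have $\mathbb E\,b(X_2^1)b(X_2^2)=\mathbb E\,W(Z_N)^2$, where

$$W(t)=\iint\psi\big(u+t(b(x)-b(y))\big)\,b(y)\,dx\,dy .$$

The shift by $1/2$ fixes $h$ and changes the sign of $b$, so $W(0)=0$.

If $h\ne0$, then $u\ne0$ almost everywhere. Dominated convergence and the shift in $x$ give $W'(0)=\iint|\psi'(u)|\,b(y)^2\,dx\,dy>0$.

If $h=0$, use $\psi(z)=1-(z+|z|)/2+O(z^2)$. The term in $|z|$ integrates to zero under the shift in both variables, which leaves $W(t)=t/4+O(t^2)$.

In both cases $\mathbb E\,W(Z_N)^2\ge c/N$. Since $m_2(b)=0$ and $|b|\le1$, the Cauchy–Schwarz inequality gives $v_2\ge(\mathbb E\,W(Z_N)^2)^2\ge c/N^2$.

Formula (13) is valid for all $k\le N$, and gives $\chi_2(k)\ge kv_1+\binom k2v_2$. This proves the claim. For $\gamma=1$ the second term suffices. ∎

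### Part (d)

It is enough to prove $\operatorname{Leb}\{x\in E:|\eta_n(x)-a|\le t\}\le Ct^\gamma$, uniformly in $a$ and $n\ge1$.

These fields belong to the set $\mathcal K$ of functions $(1-\varepsilon)\zeta P+\varepsilon mP'$, where $\zeta$ is a subprobability on $\mathbb R^d$ and $m$ is a probability on $E$. By vague compactness, $\mathcal K$ is compact for locally uniform convergence of all derivatives. Its members are real analytic, positive and integrable, so they are not constant.

For each $(\eta,x)\in\mathcal K\times E$, some directional derivative $\partial_e^j\eta(x)$ with $j\ge1$ is therefore nonzero. It stays bounded away from zero on the product of a neighbourhood of $\eta$ and a ball about $x$. Finitely many such products cover $\mathcal K\times E$.

We use the sublevel set estimate [15]: if $|\phi^{(j)}|\ge c$ on an interval, then $\{|\phi|\le t\}$ has length at most $C_j(t/c)^{1/j}$ in that interval. Apply it in each ball, on lines parallel to $e$. This proves the bound with $\gamma=1/\max j$.

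For the last claim, let $D=\operatorname{diam}E<\sigma'$. For $z\in E$, on the convex hull of $E$,

$$\nabla^2g_j(z,\cdot)\preceq-g_j(z,\cdot)\,s_j^{-1}(1-D^2/s_j)\,I .$$

Each $\eta_n$ is a mixture of these functions, with weight at least $\varepsilon$ on $j=0$. So $\nabla^2\eta_n\preceq-\kappa I$ on the hull, with $\kappa>0$ independent of $n$.

Use polar coordinates about the maximiser of $\eta_n$ on the hull. Along each ray in the hull, $-\partial_r\eta_n\ge\kappa r$. For $d\ge2$ this gives

$$\int1_{\{|\eta_n-a|\le t\}}\,r^{d-1}dr\le2tD^{d-2}/\kappa .$$

Integrating over directions proves the bound with $\gamma=1$. ∎
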